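\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title[Annihilators and ranks of matrix factorizations]{Annihilators of matrix factorizations and the Buchweitz--Greuel--Schreyer conjecture}
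\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two sharp upper bounds for the length of the cohomology of the Hom complex between two matrix factorizations over a regular local ring. One is in terms of their sizes and the other in terms of the ranks of their cokernels. They give the Buchweitz--Greuel--Schreyer conjecture for every matrix factorization whose annihilator is a complete intersection, and the conjectured bound on the size whenever the annihilator is in the linkage class of a complete intersection. No condition is placed on the characteristic or on the degree of the potential. We also bound pairings of Chern characters and obtain a case of the toral rank conjecture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $(Q,\fm,k)$ be a regular local ring of dimension $n$, let $w$ be a nonzero element of $\fm$, and put $R=Q/(w)$. A matrix factorization $(P,\delta)$ of $w$ is a $\ZZ/2$-graded finite free $Q$-module $P=P^0\oplus P^1$ with an odd endomorphism $\delta$ such that $\delta^2=w\cdot 1_P$. Its \emph{size} is $r(P):=\rank P^0=\rank P^1$. The cokernel $M(P)$ of $\delta:P^1\to P^0$ is a maximal Cohen--Macaulay $R$-module, and all such modules arise in this way \cite{Ei}. When $w$ is prime, we call $s(P):=\rank_R M(P)$ the \emph{rank} of $P$. The rank can be much smaller than the size: an $r\times r$ matrix with determinant $w$ gives a factorization of size $r$ and rank $1$.

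Suppose that the singular locus of $R$ has codimension $c\ge 3$ in $\Spec Q$. Then $R$ is normal, so $w$ is prime. Buchweitz, Greuel and Schreyer \cite[Conjecture A]{BGS} conjectured in 1987 that
\begin{equation}\label{eqn: BGS}
r(P)\ \ge\ 2^{\lfloor (c-1)/2\rfloor}\qquad\text{and}\qquad s(P)\ \ge\ 2^{\lfloor (c-3)/2\rfloor}
\end{equation}
for every $P$ which is not contractible. This holds for quadrics and simple singularities by Kn\"orrer \cite{Kn}, and for generic forms of given degree and strength by Erman \cite{Er}. A theorem of Bruns \cite{Br} gives a general bound which is linear in $c$. For Ulrich modules there is a linear bound \cite{LRT}, and the conjectured bound is known in even degree \cite{KU}. Brown and Walker \cite{BW} relate the conjecture to sheaf cohomology.

The Chern character of $P$, for which explicit formulae are given in \cite{PV, CKK}, determines the Euler characteristic of the complex $\End(P)$. This number vanishes for many nontrivial $P$, whereas the total length of the cohomology does not. In this paper we bound the total length from above by the size and by the rank, and deduce \eqref{eqn: BGS} under hypotheses on a single ideal attached to $P$. We do not prove the conjecture in general; see Remark~\ref{rmk: limits}.

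\subsection{Two bounds for the Hom complex}
The \emph{annihilator} $\ann(P)$ is the ideal of all $a\in Q$ such that $a\cdot 1_P$ is null-homotopic. It defines the locus where $M(P)$ is not free. For a complex $C$ we write $h(C)$ for the total length of its cohomology. For an $\fm$-primary ideal $J=(a_1,\dots,a_m)$ let $e(J)$ be the Hilbert--Samuel multiplicity, let $K(a_1,\dots,a_m)$ be the Koszul complex, and put
\[
\kappa(J):=2^{\,n-m}\,h\big(K(a_1,\dots,a_m)\big).
\]
This number depends only on $J$. For a parameter ideal, both $\kappa(J)$ and $e(J)$ equal the length $\ell(Q/J)$.

\begin{Thm}\label{thm: bounds} {\em (Theorems~\ref{thm: size body} and~\ref{thm: rank body})}
Let $P$, $P'$ be matrix factorizations of $w$ and let $J\subseteq\ann(P)\cap\ann(P')$ be an $\fm$-primary ideal. Then
\begin{equation}\label{eqn: size}
2^n\,h\big(\Hom(P,P')\big)\ \le\ 4\,r(P)\,r(P')\,\kappa(J).
\end{equation}
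If $n\ge 3$ and $w$ is prime, then also
\begin{equation}\label{eqn: rank}
2^n\,h\big(\Hom(P,P')\big)\ \le\ 16\,s(P)\,s(P')\,e(J).
\end{equation}
\end{Thm}

Equality occurs in both bounds for every $n\ge3$; see Example~\ref{ex: sharp}. Both proofs start from the splitting of $P\ot K(a)$ for $a\in\ann(P)$, which is a standard tool in generation problems; see \cite{Dy}. The idea of bounding Betti numbers by estimating the homology of a tensor product in two ways is that of Walker \cite{Wa}, and it is used with Koszul complexes by Iyengar, Ma and Walker \cite{IMW}. For \eqref{eqn: rank} we restrict to a curve in $\Spec R$. This alone gives a bound by the multiplicity of $J$ on $R$, which can be arbitrarily larger than $e(J)$. We remove the difference by an explicit deformation of the potential which preserves the ranks and the length in question.

\subsection{Cases of the conjecture}
An ideal is called \emph{licci} if it is in the linkage class of a complete intersection; see \S~\ref{sub: linkage}.

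\begin{Thm}\label{thm: BGS} {\em (Theorem~\ref{thm: BGS body})}
Let $n\ge3$, let $w$ be prime, and let $P$ be a matrix factorization of $w$ such that $I=\ann(P)$ is $\fm$-primary.
\begin{enumerate}
\item If $I$ is a complete intersection, then
\[ s(P)\ge 2^{\lfloor (n-3)/2\rfloor}\qquad\text{and}\qquad r(P)\ge 2^{\lfloor (n-1)/2\rfloor}. \]
\item If $I$ is licci, or is generated by at most $n+2$ elements, then $r(P)\ge 2^{\lfloor (n-1)/2\rfloor}$.
\item If $I$ is generated by $n+j$ elements and $Q/I$ has embedding dimension $p$, then
\[
s(P)\ \ge\ 2^{\lfloor (n-3)/2\rfloor}\cdot\min\left\{\binom{n+j-1}{j},\ p!\right\}^{-1/2}.
\]
\end{enumerate}
\end{Thm}

When $R$ has an isolated singularity, $\ann(P)$ is $\fm$-primary for every non-contractible $P$, and (1) is \eqref{eqn: BGS}. Non-isolated singularities and global matrix factorizations are handled by localization; see Corollary~\ref{cor: global}. Part (3) gives $s(P)\ge 2^{n/2-o(n)}$ when $j=o(n)$, and $s(P)\ge (1.03)^n/4$ when $j\le n/4$.

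\subsection{Chern characters and torus actions}
Taking $J$ to be the Jacobian ideal, we get a statement with no hypothesis on the factorizations.

\begin{Thm}\label{thm: ch} {\em (Theorem~\ref{thm: ch body})}
Let $k$ have characteristic zero, let $n\ge 3$, and let $w\in k[[x_1,\dots,x_n]]$ have an isolated singularity with Milnor number $\mu(w)$. For all matrix factorizations $P$, $P'$ of $w$,
\[
\big|\langle \ch(P),\ch(P')\rangle\big|\ \le\ h\big(\Hom(P,P')\big)\ \le\ 2^{4-n}\,\mu(w)\,s(P)\,s(P').
\]
\end{Thm}

Here $\langle\ ,\ \rangle$ is the canonical pairing on Hochschild homology \cite{PV}. The proof of \eqref{eqn: size} also applies to Halperin's toral rank conjecture.

\begin{Thm}\label{thm: torus} {\em (Theorem~\ref{thm: torus body})}
Let $T=(S^1)^n$ act almost freely on a connected finite CW complex $X$, and let $I$ be the kernel of $H^*(BT;\QQ)\to H^*_T(X;\QQ)$, localized at the irrelevant ideal. If $I$ is licci, or is generated by at most $n+2$ elements, then $\dim H^*(X;\QQ)\ge 2^n$.
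\end{Thm}

The closest earlier results are those of Amann and Zoller \cite{AZ}, who derive the bound $2^n$ from formality hypotheses; we claim no novelty when $I$ is a complete intersection. For arbitrary bounded free complexes with nonzero homology of finite length, the bound $2^n$ on the rank holds in characteristic $2$ by VandeBogert \cite{Va}, and fails in the other characteristics by Iyengar and Walker \cite{IW}.

\subsection{Outline of the paper}
In \S~\ref{sec: ann} we collect the facts on annihilators that we need. In \S~\ref{sec: koszul} we prove \eqref{eqn: size} and compute $\kappa$ for licci ideals. In \S~\ref{sec: rank} we construct the deformation of the potential and prove \eqref{eqn: rank}. In \S~\ref{sec: app} we deduce Theorems~\ref{thm: BGS}, \ref{thm: ch} and~\ref{thm: torus}.

\subsection{Conventions}
Complexes are $\ZZ/2$-graded unless they are called bounded. The bracket $[\ ,\ ]$ is the graded commutator, and $\Hom$ and $\ot$ are over $Q$. A parameter ideal is an $\fm$-primary ideal generated by $n$ elements.

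We use the following case of the associativity formula \cite[\S 4.7]{BH}. Let $D$ be a one-dimensional local ring, $Z$ a finitely generated $D$-module, and $x$ a parameter of $D$ which is a nonzerodivisor on $Z$. Then
\begin{equation}\label{eqn: assoc}
\ell(Z/xZ)=\sum_{\fp}\ell(Z_\fp)\,\ell\big(D/(\fp+xD)\big),
\end{equation}
where $\fp$ runs over the minimal primes of $D$. In particular, if $D$ is Cohen--Macaulay and every $Z_\fp$ is free of rank $\rho$ over $D_\fp$, then $\ell(Z/xZ)=\rho\,\ell(D/xD)$.

Replacing $Q$ by $Q[T]_{\fm Q[T]}$ changes none of the lengths, sizes, ranks and multiplicities below, and it keeps prime elements prime. We may therefore assume that $k$ is infinite when convenient.

\section{Annihilators of matrix factorizations}\label{sec: ann}

In this section we recall the basic properties of $\ann(P)$ and bound $h(\End(P))$ from below.

\subsection{Definitions}\label{sub: def}
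For matrix factorizations $(P,\delta)$ and $(P',\delta')$ of $w$, the module $\Hom(P,P')$ is a complex with differential $f\mapsto \delta' f-(-1)^{|f|}f\delta$. It is free of rank $4\,r(P)\,r(P')$. Its even and odd cohomology modules are the stable Hom module and $\Ext^1_R$ of the pair $(M(P),M(P'))$.

\begin{Def}
The annihilator of $P$ is
\[
\ann(P):=\{a\in Q \mid a\cdot 1_P=[\delta,\eta]\ \text{ for some odd }\eta\in\End(P)\}.
\]
\end{Def}

This is the annihilator of the class of $1_P$ in $H^0(\End(P))$, so it commutes with localization. It contains $w=[\delta,\delta\pi]$, where $\pi$ is the projection onto $P^0$. A prime $\fp\ni w$ fails to contain $\ann(P)$ exactly when $P_\fp$ is contractible, that is, when $M(P)_\fp$ is free over $R_\fp$; see \cite{Ei}. Composition with $\eta$, with the usual sign, shows that multiplication by any $a\in\ann(P)$ is null-homotopic on $\Hom(P,P')$.

If $w$ is prime, then
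\begin{equation}\label{eqn: det}
\det(\delta:P^1\to P^0)=\text{unit}\cdot w^{s(P)}.
\end{equation}
Indeed, the determinant divides $w^{r(P)}$, and over the discrete valuation ring $Q_{(w)}$ each elementary divisor of $\delta$ is $1$ or $w$.

\subsection{Two lemmas}

\begin{lemma}\label{lem: double}
Let $C$ be a complex of $Q$-modules with $h(C)<\infty$, and let $a\in Q$ act null-homotopically on $C$. Then each of the two cohomology modules of $C\ot K(a)$ has length $h(C)$. If $a$ is a nonzerodivisor on $C$, the same holds for $C/aC$. Any element of $Q$ acting null-homotopically on $C$ does so on $C\ot K(a)$ and on $C/aC$.
\end{lemma}

\begin{proof}
Since $a$ acts by zero on $H(C)$, the long exact sequence breaks into exact sequences
\[ 0\to H^i(C)\to H^i(C\ot K(a))\to H^{i+1}(C)\to 0 . \]
The same applies to $0\to C\xrightarrow{a}C\to C/aC\to0$. The last statement holds because homotopies are $Q$-linear.
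\end{proof}

\begin{lemma}\label{lem: lower}
Suppose that $I=\ann(P)$ is $\fm$-primary. Then $h(\End(P))\ge \ell(Q/I)$. If $n$ is odd, then $h(\End(P))\ge 2\,\ell(Q/I)$.
\end{lemma}

\begin{proof}
Put $C=\End(P)$. Its cohomology is finitely generated and killed by $I$, so it has finite length. The class of $1_P$ generates a copy of $Q/I$ in $H^0(C)$, which gives the first claim.

Let $E^0\to\cdots\to E^n$ be the minimal injective resolution of $Q$. The complex $\Hom(C,E^i)$ has cohomology $\Hom(H(C),E^i)$, and this vanishes for $i<n$. Hence
\[ H^i(\Hom(C,Q))\cong\Hom(H^{n-i}(C),E^n). \]
The pairing $(f,g)\mapsto\mathrm{str}(fg)$ identifies $C$ with $\Hom(C,Q)$, and $E^n$ is the injective hull of $k$. Thus $H^i(C)$ and $H^{n-i}(C)$ have the same length. For odd $n$ this says that $\ell(H^1(C))=\ell(H^0(C))$.
\end{proof}

\section{Koszul homology and the size}\label{sec: koszul}

\subsection{The invariant $\kappa$}
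Let $J=(a_1,\dots,a_m)$ be an ideal of finite colength. Every $a\in J$ acts null-homotopically on $K(a_1,\dots,a_m)$. By Lemma~\ref{lem: double}, adjoining $a$ to the list of generators doubles the length of the Koszul homology. Comparing two lists with their union, we see that $\kappa(J)=2^{n-m}h(K(a_1,\dots,a_m))$ depends only on $J$. For the unit ideal it is $0$.

\begin{Prop}\label{prop: complex}
Let $C$ be a complex of finite free $Q$-modules, and let $J$ be an $\fm$-primary ideal all of whose elements act null-homotopically on $C$. Then
\[ 2^n\,h(C)\ \le\ \rank(C)\,\kappa(J). \]
\end{Prop}

\begin{proof}
Let $K$ be the Koszul complex on generators $a_1,\dots,a_m$ of $J$. Applying Lemma~\ref{lem: double} $m$ times, we get $h(C\ot K)=2^m h(C)$. It remains to show that $h(C\ot K)\le\rank(C)\,h(K)$.

Let $Z_i$ and $B_i$ be the cycles and boundaries of $K$. The canonical truncations give a finite filtration of $K$ with successive quotients $K_{i+1}/Z_{i+1}\to Z_i$. Such a quotient is an extension of the module $H_i(K)$ by the contractible complex $K_{i+1}/Z_{i+1}\xrightarrow{\cong}B_i$. Refining by composition series, we obtain a finite filtration of $K$ in which $h(K)$ successive quotients are shifts of $k$ and the others are contractible. Tensoring with $C$ preserves short exact sequences and contractibility. Since $h$ is subadditive on short exact sequences and $h(C\ot k)\le\rank(C)$, the claim follows.
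\end{proof}

Taking $C=\Hom(P,P')$ we obtain the following.

\begin{Thm}\label{thm: size body} {\em (Inequality~\eqref{eqn: size})}
If $J\subseteq\ann(P)+\ann(P')$ is $\fm$-primary, then
\[ 2^n\,h\big(\Hom(P,P')\big)\le 4\,r(P)\,r(P')\,\kappa(J). \]
\end{Thm}

\subsection{Linkage}\label{sub: linkage}
Two $\fm$-primary ideals $J$ and $L$ are \emph{linked} if there is a parameter ideal $\fq\subseteq J\cap L$ with $J=\fq:L$ and $L=\fq:J$. We say that $J$ is \emph{licci} if a finite chain of links joins it to a parameter ideal. The next proposition is a form of Huneke's numerical invariance of Koszul homology under even linkage \cite{Hu}. We include a proof.

\begin{Prop}\label{prop: link}
If $J$ and $J'$ are both linked to $L$, then
\[ \kappa(J)-\ell(Q/J)=\kappa(J')-\ell(Q/J'). \]
\end{Prop}

\begin{proof}
Put $\Delta(J)=\kappa(J)-\ell(Q/J)$. We show that $\Delta(\fq:L)$ is the same for all parameter ideals $\fq\subseteq L$.

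Let $(a_1,\dots,a_n)$ and $(b_1,\dots,b_n)$ be two such ideals. By prime avoidance we can choose $c_1,\dots,c_n\in L$ successively so that, for each $i$, both $c_1,\dots,c_i,a_{i+1},\dots,a_n$ and $c_1,\dots,c_i,b_{i+1},\dots,b_n$ are systems of parameters. It therefore suffices to compare
\[ J=(x_1,\dots,x_{n-1},a):L\qquad\text{and}\qquad J'=(x_1,\dots,x_{n-1},b):L . \]
The ring $D=Q/(x_1,\dots,x_{n-1})$ is Cohen--Macaulay of dimension one, and $a,b\in LD$ are nonzerodivisors. Let $L^{-1}$ be the set of $f$ in the total ring of fractions of $D$ with $fLD\subseteq D$. Then $JD=aL^{-1}$ and $J'D=bL^{-1}$, so
\begin{equation}\label{eqn: ab} b\,JD=a\,J'D. \end{equation}

For an ideal $\fa=(y_1,\dots,y_m)$ of finite colength in $D$, write $\Delta(\fa)$ for the value of $\Delta$ on its preimage in $Q$. As $x_1,\dots,x_{n-1}$ is a regular sequence,
\[ \Delta(\fa)=2^{1-m}\,h\big(K(y_1,\dots,y_m;D)\big)-\ell(D/\fa). \]
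Let $Z$ and $B$ be the total modules of cycles and boundaries of this Koszul complex. Those of $K(by_1,\dots,by_m;D)$ are $Z$ and $bB$. At each minimal prime of $D$ the Koszul complex is split exact, so $B$ is free of rank $2^{m-1}$ there. By \eqref{eqn: assoc} we have $\ell(B/bB)=2^{m-1}\ell(D/bD)$. We also have $\ell(D/b\fa)=\ell(D/\fa)+\ell(D/bD)$. Hence $\Delta(b\fa)=\Delta(\fa)$, and likewise $\Delta(a\fa)=\Delta(\fa)$. Now \eqref{eqn: ab} gives $\Delta(J)=\Delta(J')$.
\end{proof}

\begin{Cor}\label{cor: licci}
Let $J$ be an $\fm$-primary ideal which is licci or is generated by at most $n+2$ elements. Then $\kappa(J)=\ell(Q/J)$.
\end{Cor}

\begin{proof}
A parameter ideal $(a_1,\dots,a_n)$ satisfies the equality, and it is linked to itself by $(a_1^2,a_2,\dots,a_n)$. Thus a licci ideal is joined to a parameter ideal by an even number of links, and Proposition~\ref{prop: link} applies.

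In the second case we may assume that $k$ is infinite and write $J=\fq+(y_1,y_2)$ with $\fq$ a parameter ideal. The Koszul homology of $J$ is that of $y_1,y_2$ on the self-injective ring $A=Q/\fq$. Both $H_0=Q/J$ and $H_2=\Hom_A(Q/J,A)$ have length $\ell(Q/J)$. The Euler characteristic is zero, so $H_1$ has length $2\,\ell(Q/J)$. The total length is $4\,\ell(Q/J)$, as required.
\end{proof}

\section{A deformation of the potential and the rank}\label{sec: rank}

Throughout this section $n\ge3$ and $w$ is prime.

\subsection{Restriction to a curve}

\begin{Prop}\label{prop: curve}
Let $x_1,\dots,x_{n-1}\in\ann(P)\cap\ann(P')$ be a system of parameters of $R$. Then
\[
2^{n-3}\,h\big(\Hom(P,P')\big)\ \le\ s(P)\,s(P')\,\ell\big(R/(x_1,\dots,x_{n-1})\big).
\]
\end{Prop}

\begin{proof}
Put $M=M(P)$ and $M'=M(P')$. Since $w$ kills $M'$, the module $Y=\Hom(P,M')$ is a complex with differential induced by $\delta$. Each of its two terms is a direct sum of copies of $M'$. The kernel of the projection $P'\to M'$ is the factorization $\delta'(P'^1)\oplus P'^1$. It is contractible, because $\delta':P'^1\to\delta'(P'^1)$ is an isomorphism. Hence $\Hom(P,P')\to Y$ is a quasi-isomorphism.

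The elements $x_i$ act null-homotopically on $Y$, and they form a regular sequence on the maximal Cohen--Macaulay module $M'$. Let
\[ D=R/(x_1,\dots,x_{n-2}),\qquad \overline{Y}=Y\ot_R D,\qquad x=x_{n-1}. \]
Applying Lemma~\ref{lem: double} $n-2\ge1$ times, we get
\begin{equation}\label{eqn: curve length}
\ell\big(H^0(\overline{Y})\big)=2^{n-3}\,h\big(\Hom(P,P')\big).
\end{equation}

The module of even cycles of $\overline{Y}$ is $Z=\Hom_R(M,M'\ot_RD)$. Since $x$ kills $H^0(\overline{Y})$, this cohomology module is a quotient of $Z/xZ$. The ring $D$ is Cohen--Macaulay of dimension one, and $x$ is a nonzerodivisor on $Z\subseteq\overline{Y}$. A minimal prime $\fp$ of $D$ does not contain $x$, so $M$ and $M'$ are free at the corresponding prime of $R$. As $R$ is a domain, their ranks there are $s(P)$ and $s(P')$. Thus $Z_\fp$ is free of rank $s(P)s(P')$ over $D_\fp$, and \eqref{eqn: assoc} gives
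\[ \ell(Z/xZ)=s(P)\,s(P')\,\ell(D/xD). \]
Together with \eqref{eqn: curve length} this proves the proposition.
\end{proof}

\subsection{The deformation}\label{sub: deform}
Fix a nonzero element $a\in\ann(P)\cap\fm$ and an odd $\eta\in\End(P)$ with $[\delta,\eta]=a$. The even endomorphism $z:=\eta^2$ commutes with $\eta$. It also commutes with $\delta$, since $[\delta,\eta^2]=a\eta-\eta a=0$. The equation
\begin{equation}\label{eqn: catalan} u+zu^2=t \end{equation}
has a unique solution without constant term in $\ZZ[z][[t]]$, namely
\[ u=t-zt^2+2z^2t^3-5z^3t^4+\cdots . \]
We regard $u$ as an endomorphism of $P[[t]]=P\ot Q[[t]]$ and define
\[ \delta_t:=\delta+a\,\eta\,u,\qquad w_t:=w+ta^2 . \]

\begin{lemma}\label{lem: deform}
We have $\delta_t^2=w_t$. Every $b\in\ann(P)$ is of the form $[\delta_t,\theta]$ for some odd endomorphism $\theta$ of $P[[t]]$.
\end{lemma}

\begin{proof}
Since $u$ commutes with $\delta$ and $\eta$, equation \eqref{eqn: catalan} gives
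\[ \delta_t^2=w+a\,[\delta,\eta]\,u+a^2zu^2=w+ta^2 . \]
The element $v=1+2zu$ is invertible and commutes with $\eta$ and $\delta_t$, and $[\delta_t,\eta]=av$. Hence $[\delta_t,\eta v^{-1}]=a$.

Now let $b=[\delta,\eta_b]$. Then $[\delta_t,\eta_b]=b+a\gamma$, where $\gamma=[\eta u,\eta_b]$. The operator $[\delta_t,-]$ has square zero, so $a[\delta_t,\gamma]=0$. As $a$ is a nonzerodivisor, $[\delta_t,\gamma]=0$. It follows that $b=[\delta_t,\ \eta_b-\eta v^{-1}\gamma]$.
\end{proof}

Let $\widetilde{Q}$ be the localization of $Q[[t]]$ at the prime $\fm Q[[t]]$. It is a regular local ring of dimension $n$, flat over $Q$, with maximal ideal $\fm\widetilde{Q}$ and residue field $k((t))$. In particular, base change to $\widetilde{Q}$ preserves lengths. Let $P_t$ denote the matrix factorization $(P\ot\widetilde{Q},\delta_t)$ of $w_t$.

\begin{Prop}\label{prop: deform}
Let $J\subseteq\ann(P)\cap\ann(P')$ be $\fm$-primary, and let $P_t$ and $P'_t$ be constructed from the same nonzero $a\in J$. Then:
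\begin{enumerate}
\item $J\widetilde{Q}\subseteq\ann(P_t)\cap\ann(P'_t)$;
\item $w_t$ is prime in $\widetilde{Q}$, and $s(P_t)=s(P)$, $s(P'_t)=s(P')$;
\item $h(\Hom_{\widetilde{Q}}(P_t,P'_t))=h(\Hom(P,P'))$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) is contained in Lemma~\ref{lem: deform}.

(2) A factorization of $w_t$ into two nonunits of $Q[[t]]$ would reduce modulo $t$ to such a factorization of $w$. Thus $w_t$ is irreducible, and hence prime, in the regular local ring $Q[[t]]$. It lies in $\fm Q[[t]]$, so it stays prime in $\widetilde{Q}$. The determinant of $\delta_t:P^1[[t]]\to P^0[[t]]$ divides a power of $w_t$, so it is a unit of $Q[[t]]$ times $w_t^{\,i}$ for some $i$. Setting $t=0$ and using \eqref{eqn: det} gives $i=s(P)$. Using \eqref{eqn: det} over $\widetilde{Q}$ gives $i=s(P_t)$. The same argument applies to $P'$.

(3) The complexes $\Hom_{\widetilde{Q}}(P_t,P'_t)$ and $\Hom(P,P')\ot\widetilde{Q}$ coincide modulo $a$. Both have cohomology of finite length, and $a$ acts null-homotopically on both. Now apply Lemma~\ref{lem: double}.
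\end{proof}

The point of the deformation is the following estimate, which does not depend on $w$.

\begin{lemma}\label{lem: two}
Let $\fq=(x_1,\dots,x_{n-1},a)$ be a parameter ideal of $Q$. Then
\[ \ell\big(\widetilde{Q}/(x_1,\dots,x_{n-1},\,w+ta^2)\big)\ \le\ 2\,\ell(Q/\fq). \]
\end{lemma}

\begin{proof}
Let $\tau$ be a variable and put
\[ A=Q[\tau]_{(\fm,\tau)}/(x_1,\dots,x_{n-1},\,a^2+\tau w). \]
Then $A/\tau A=Q/(x_1,\dots,x_{n-1},a^2)$ has length $2\,\ell(Q/\fq)$. So $A$ is a complete intersection of dimension one, and $\tau$ is a nonzerodivisor on it. The ideal $\fp=\fm A$ is a minimal prime, with $A/\fp=k[\tau]_{(\tau)}$. By \eqref{eqn: assoc} we get $\ell(A_\fp)\le 2\,\ell(Q/\fq)$.

The substitution $\tau\mapsto t^{-1}$ defines a local homomorphism $Q[\tau]_{\fm Q[\tau]}\to\widetilde{Q}$, and $\fm$ generates the maximal ideals of both rings. Base change along it therefore does not increase lengths. It takes $A_\fp$ to the ring in the statement.
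\end{proof}

\subsection{Proof of the rank bound}

\begin{Thm}\label{thm: rank body} {\em (Inequality~\eqref{eqn: rank})}
If $J\subseteq\ann(P)\cap\ann(P')$ is $\fm$-primary, then
\[ 2^n\,h\big(\Hom(P,P')\big)\le 16\,s(P)\,s(P')\,e(J). \]
\end{Thm}

\begin{proof}
We may assume that $k$ is infinite. Choose a minimal reduction $\fq=(x_1,\dots,x_{n-1},a)$ of $J$, so that $\ell(Q/\fq)=e(J)$. Construct $P_t$ and $P'_t$ from $a$. By Lemma~\ref{lem: two}, the elements $x_1,\dots,x_{n-1}$ form a system of parameters of $\widetilde{Q}/(w_t)$ of colength at most $2\,e(J)$. By Proposition~\ref{prop: deform} we may apply Proposition~\ref{prop: curve} to $P_t$ and $P'_t$, and it yields
\[ 2^{n-3}\,h\big(\Hom(P,P')\big)\le s(P)\,s(P')\cdot 2\,e(J). \qedhere \]
\end{proof}

\section{Applications}\label{sec: app}

\subsection{The Buchweitz--Greuel--Schreyer conjecture}

\begin{Thm}\label{thm: BGS body} {\em (Theorem~\ref{thm: BGS})}
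Let $n\ge3$, let $w$ be prime, and suppose that $I=\ann(P)$ is $\fm$-primary. Then
\begin{equation}\label{eqn: general}
r(P)\ge 2^{\lfloor (n-1)/2\rfloor}\sqrt{\frac{\ell(Q/I)}{\kappa(I)}},\qquad
s(P)\ge 2^{\lfloor (n-3)/2\rfloor}\sqrt{\frac{\ell(Q/I)}{e(I)}}.
\end{equation}
In particular, statements {\em (1)--(3)} of Theorem~\ref{thm: BGS} hold.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem: lower} we have $2^n\,h(\End(P))\ge 4^{\lceil n/2\rceil}\,\ell(Q/I)$. Apply Theorems~\ref{thm: size body} and~\ref{thm: rank body} with $P'=P$ and $J=I$. Since $\lceil n/2\rceil-1=\lfloor (n-1)/2\rfloor$, we obtain \eqref{eqn: general}.

Statement (1) follows because $\kappa(I)=e(I)=\ell(Q/I)$ for a parameter ideal. Statement (2) follows from Corollary~\ref{cor: licci}.

For (3) we assume that $k$ is infinite and bound $e(I)$ in two ways. Let $\fq$ be a minimal reduction of $I$. Its generators extend to a minimal generating set of $I$, so $I=\fq+(y_1,\dots,y_j)$. By the Brian\c{c}on--Skoda theorem \cite{LS}, the integral closure of $\fq^n$ is contained in $\fq$. Hence $I^n\subseteq\fq$. The successive quotients of the $I$-adic filtration of $Q/\fq$ are therefore $Q/I$-modules generated by the monomials in $y_1,\dots,y_j$ of degree at most $n-1$. Thus
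\[ e(I)=\ell(Q/\fq)\le\binom{n+j-1}{j}\,\ell(Q/I). \]

Next, $I$ contains $n-p$ members of a regular system of parameters. Let $Q_1$ be the quotient of $Q$ by them; it is regular of dimension $p$. These elements, together with lifts of generators of a minimal reduction of $IQ_1$, generate a parameter ideal in $I$ of colength $e(IQ_1)$. Lech's inequality \cite{Le} for the regular ring $Q_1$ now gives
\[ e(I)\le e(IQ_1)\le p!\,\ell(Q/I). \qedhere \]
\end{proof}

For $j\le n/4$ we have $\binom{n+j-1}{j}\le (5/4)^{n+j}\,4^{j}\le (1.87)^n$, which gives the numerical bound stated in the introduction.

\begin{Cor}\label{cor: global}
Suppose that the singular locus of $R$ has codimension $c\ge3$ in $\Spec Q$. Let $P$ be non-contractible and let $\fp$ be a minimal prime of $\ann(P)$. If $\ann(P)_\fp$ is a complete intersection, then both inequalities in \eqref{eqn: BGS} hold. If it is licci, then the first one holds.
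\end{Cor}

\begin{proof}
The maximal Cohen--Macaulay module $M(P)_\fp$ is not free, so $R_\fp$ is singular and $\fp$ has height at least $c$. Localization at $\fp$ preserves the size and the rank. Now apply Theorem~\ref{thm: BGS body} over $Q_\fp$.
\end{proof}

The same argument applies to a global matrix factorization on a regular scheme, at any generic point of its support.

\begin{example}\label{ex: sharp}
Let $n\ge3$. Choose a regular system of parameters $x_1,y_1,\dots,x_m,y_m$ if $n=2m$, and $x_1,y_1,\dots,x_{m-1},y_{m-1},x_m$ if $n=2m-1$. In the second case put $y_m=x_m$. Let $P$ be the Koszul factorization of the prime element $w=\sum_i x_iy_i$. It is the exterior algebra on generators $e_1,\dots,e_m$, with $\delta=\sum_i(x_i\,e_i\wedge{}+y_i\,\iota_i)$, where $\iota_i$ is the contraction dual to $e_i$. Then $[\delta,\iota_i]=x_i$ and $[\delta,e_i\wedge{}]=y_i$, so $\ann(P)=\fm$. We have $r(P)=2^{m-1}$ and $s(P)=2^{m-2}$; see \cite{BGS}. Thus \eqref{eqn: general} holds with equality, and hence so do \eqref{eqn: size} and \eqref{eqn: rank} for $P'=P$ and $J=\fm$.
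\end{example}

\begin{Rmk}\label{rmk: limits}
The inequalities \eqref{eqn: general} do not settle the conjecture, because $\kappa(I)$ and $e(I)$ can exceed $\ell(Q/I)$. For instance, let $I=\fm^2$ in $k[[x_1,x_2,x_3]]$, which has colength $4$ and multiplicity $8$. The graded Euler characteristic of its Koszul complex is $(1-q^2)^6/(1-q)^3$. The absolute values of the coefficients of this polynomial add up to $36$, so $\kappa(I)\ge 9/2$.
\end{Rmk}

\subsection{Chern characters}
Let $Q=k[[x_1,\dots,x_n]]$ with $k$ of characteristic zero and $n\ge3$, and let $w$ have an isolated singularity. The Hirzebruch--Riemann--Roch theorem of Polishchuk and Vaintrob \cite{PV} states that
\[
\langle\ch(P),\ch(P')\rangle=\ell\big(H^0(\Hom(P,P'))\big)-\ell\big(H^1(\Hom(P,P'))\big).
\]

\begin{Thm}\label{thm: ch body} {\em (Theorem~\ref{thm: ch})}
For all matrix factorizations $P$, $P'$ of $w$,
\[
\big|\langle \ch(P),\ch(P')\rangle\big|\le h\big(\Hom(P,P')\big)\le 2^{4-n}\,\mu(w)\,s(P)\,s(P').
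\]
\end{Thm}

\begin{proof}
The first inequality follows from the formula above. Differentiating $\delta^2=w$ in a basis of $P$ gives $[\delta,\partial_i\delta]=\partial_iw$. So the Jacobian ideal lies in the annihilator of every matrix factorization. It is a parameter ideal of colength $\mu(w)$, and $w$ is prime because $R$ is normal. The second inequality is now Theorem~\ref{thm: rank body}.
\end{proof}

\subsection{Almost free torus actions}
Let $T=(S^1)^n$ act almost freely on a connected finite CW complex $X$. Put $S=H^*(BT;\QQ)$, a polynomial ring in $n$ variables, and let $Q$ be its localization at the irrelevant ideal. We use the following facts from \cite{AP}; see also \cite{AZ}.
\begin{enumerate}
\item The algebra $H^*_T(X;\QQ)$ is finite dimensional.
\item It is the cohomology of a commutative dg $S$-algebra $\mathcal{A}$, a relative Sullivan model of the Borel fibration.
\item As a dg $S$-module, $\mathcal{A}$ is homotopy equivalent to the minimal Hirsch--Brown model, whose underlying module is $S\ot_\QQ H^*(X;\QQ)$.
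\end{enumerate}

\begin{Thm}\label{thm: torus body} {\em (Theorem~\ref{thm: torus})}
Let $I\subseteq Q$ be the ideal generated by the kernel of $S\to H_T^*(X;\QQ)$. Then
\[
\dim H^*(X;\QQ)\ \ge\ 2^n\,\frac{\dim H^*_T(X;\QQ)}{\kappa(I)} .
\]
In particular, $\dim H^*(X;\QQ)\ge2^n$ if $I$ is licci or is generated by at most $n+2$ elements.
\end{Thm}

\begin{proof}
By (1) the ideal $I$ is $\fm$-primary. If $a$ lies in the kernel, then $a=d\eta$ for an odd $\eta\in\mathcal{A}$, and multiplication by $\eta$ is an $S$-linear null-homotopy of $a$ on $\mathcal{A}$. By (3), every element of $I$ acts null-homotopically on the Hirsch--Brown model tensored with $Q$. Proposition~\ref{prop: complex} gives the inequality. The last statement follows from $\dim H^*_T(X;\QQ)\ge\ell(Q/I)$ and Corollary~\ref{cor: licci}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C. Allday and V. Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

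\bibitem{AZ} M. Amann and L. Zoller, \emph{The toral rank conjecture and variants of equivariant formality}, arXiv:1910.04746.

\bibitem{BW} M. K. Brown and M. E. Walker, \emph{Ranks of matrix factorizations and sheaf cohomology}, arXiv:2412.01060.

\bibitem{Br} W. Bruns, \emph{The Eisenbud--Evans generalized principal ideal theorem and determinantal ideals}, Proc. Amer. Math. Soc. 83 (1981).

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel, and F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987), 165--182.

\bibitem{CKK} K. Chung, B. Kim, and T. Kim, \emph{A chain-level HKR-type map and a Chern character formula}, arXiv preprint, 2021.

\bibitem{Dy} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

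\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem{Er} D. Erman, \emph{Matrix factorizations of generic polynomials}, arXiv:2112.08864.

\bibitem{Hu} C. Huneke, \emph{Numerical invariants of liaison classes}, Invent. Math. 75 (1984).

\bibitem{IMW} S. B. Iyengar, L. Ma, and M. E. Walker, \emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, Algebra Number Theory 16 (2022).

\bibitem{IW} S. B. Iyengar and M. E. Walker, \emph{Examples of finite free complexes of small rank and small homology}, Acta Math. 221 (2018).

\bibitem{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

\bibitem{Le} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960).

\bibitem{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. 28 (1981).

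\bibitem{LRT} A. F. Lopez, D. Raychaudhury, and Y. Takahashi, \emph{A linear lower bound on the Ulrich complexity of hypersurfaces}, arXiv:2607.03944.

\bibitem{PV} A. Polishchuk and A. Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. 161 (2012).

\bibitem{Va} K. VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\bibitem{Wa} M. E. Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. 186 (2017).

\bibitem{KU} \emph{A K-theory obstruction to ranks of Ulrich bundles}, arXiv:2612.10140.

\end{thebibliography}

\end{document}
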